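# The Galois action on the lower central series of Fermat curves of prime-power degree

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $C_n$ be the Fermat curve with affine part $U: s^n+t^n=1$. Let $J$ be its Jacobian and $K=\mathbb Q(\zeta_n)$, where $\zeta_N=e^{2\pi i/N}$. Let $\mathfrak g=\bigoplus\mathfrak g_m$ be the graded Lie algebra of the lower central series of the geometric étale fundamental group of $C_n$. It has one defining relation $\rho\in\wedge^2H_1(C_n)$.

### Best previous results

- Davis, Pries and Wickelgren [DPW] computed $\rho$. Duque-Rosero and Pries [DP] did the same for cyclic covers of the line totally ramified at three points.
- Together with [DPSW], this gives the $G_K$-action on $\mathfrak g/p$ when $n=p$ is a prime satisfying Vandiver's conjecture. The method rests on Anderson's theorem [A1] that, for prime $n$, the action factors through the splitting field $L_n$ of $1-(1-T^n)^n$.
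- For $p=5$, [DPW] computed the $G_{\mathbb Q}$-action and the invariants of $\mathfrak g_1/5$ and $\mathfrak g_2/5$ by machine. They left open whether invariance properties characterize $\rho$ for $p>5$. Results on torsion points for prime $n$ are in [G, T].
- For the whole $p$-power tower, Anderson, Coleman and Ihara–Kaneko–Yukinari [A2, C, IKY] found the Taylor expansion of the logarithm of Ihara's power series. Its image is related to Vandiver's conjecture in [C, IK].

We determine the action of all of $G_{\mathbb Q}$ for every odd prime power $n$, with $p$-adic coefficients and without Vandiver's conjecture. For $p\ge5$ we then find its exact kernel in every degree, and its invariants in degrees one and two.

### Notation

The group $G=\mu_n^2$ is generated by $x:(s,t)\mapsto(\zeta_ns,t)$ and $y:(s,t)\mapsto(s,\zeta_nt)$. Let $Y=\{st=0\}\subset U$, and let $\beta\in H_1(U,Y)$ be the positive real path from $(0,1)$ to $(1,0)$. Put
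$$z=(xy)^{-1},\qquad \theta=(1-x)(1-y)(1-z),\qquad v=(1-x)(1-y)\beta .$$
The basis elements of [DPW] are $[E_{i,j}]=(1-x^i)(1-y^j)\beta$.

Let $p$ be an odd prime, $\chi$ the $p$-adic cyclotomic character, and $S=\mathbb Z_p[[x-1,y-1]]$. Write $\xi_1,\xi_2,\xi_3$ for $\log x,\log y,\log z$, and put $P_j=\sum_i\xi_i^j$. Define
$$[t]_c=\frac{t^{c/2}-t^{-c/2}}{t^{1/2}-t^{-1/2}},\qquad 
\mathcal E(x,y)=\exp\sum_{j\ge3\text{ odd}}\frac{P_j}{(1-p^{j-1})\,j!}.$$
Lemma 1 shows that $\mathcal E\in S$.

For a power $N>1$ of $p$ and $p\nmid a$, put $\epsilon_{N,a}=|1-\zeta_N^a|^2$. For $\sigma\in G_{\mathbb Q}$, define $\kappa_{N,a}(\sigma)\in\mathbb Z_p$ using positive real roots:
$$\sigma\big(\epsilon_{N,a/\chi(\sigma)}^{1/p^e}\big)=\zeta_{p^e}^{\kappa_{N,a}(\sigma)}\epsilon_{N,a}^{1/p^e}\qquad(e\ge1).$$
By the distribution relation for $1-\zeta$, these numbers form an even measure $\kappa_\sigma$ on $\mathbb Z_p^\times$. Let $h_\sigma$ be the odd measure $a^{-1}d\kappa_\sigma(a)$.

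### Statements

**Theorem A (relation and action).**

1. Let $n\ge3$ and $G'\le G$. The relation of the curve $C_n/G'$ is
$$\rho=\pm\tfrac12\sum_{g\in G/G'}g\theta^{-1}v\wedge gv,$$
computed in rational homology, where $\theta$ is invertible. This covers every abelian cover of the line branched only at $0,1,\infty$.
2. Let $n=p^k$ with $p$ odd, let $\sigma\in G_{\mathbb Q}$, and put $c=\chi(\sigma)$. In $H_1(U,Y;\mathbb Z_p)$ we have $\sigma(x^iy^j\beta)=x^{ci}y^{cj}B_\sigma\beta$, where
$$B_\sigma=\left(\frac{c\,[z]_c}{[x]_c[y]_c}\right)^{1/2}\prod_{a\in(\mathbb Z/n)^\times}\mathcal E(x^a,y^a)^{h_\sigma(a+n\mathbb Z_p)/2}.$$
The square root is the one with constant term $1$.

Together, the two parts present $\mathfrak g\otimes\mathbb Z_p$ as a Lie algebra with $G_{\mathbb Q}$-action.

**Theorem B (kernel and image in every degree).** Let $n=p^k$ with $p\ge5$, and let $m,r\ge1$. An element $\sigma\in G_{\mathbb Q}$ acts trivially on $\mathfrak g_m/p^r$ if and only if $\chi(\sigma)\equiv1\pmod n$, $\chi(\sigma)^m\equiv1\pmod{p^r}$, and
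$$h_\sigma(a+p^i\mathbb Z_p)\equiv0\pmod{p^{r+k-i}}\qquad(1\le i\le k,\ p\nmid a).$$
The image of $G_K$ in $\operatorname{Aut}(\mathfrak g_m/n)$ is independent of $m$, and it embeds in
$$(\mathbb Z/p^{2k-1})^{(p-1)/2}\times\prod_{i=2}^k(\mathbb Z/p^{2k-i})^{p^{i-2}(p-1)^2/2}.$$
The image always has exponent exactly $n^2/p$. It is the whole displayed group if and only if Vandiver's conjecture holds for $p$.

Since $n$ kills $\operatorname{Gal}(L_n/K)$, it follows that for $k\ge2$ the action on $\mathfrak g_m/n$ never factors through $L_n$. So the description in [A1, DPW] does not extend to higher prime powers.

**Theorem C (invariants).** Let $n=p^k$ with $p\ge5$. The following hold unconditionally.

1. $(\mathfrak g_1/n)^{G_K}=J(K)[p^\infty]$ is the cuspidal subgroup, isomorphic to $(\mathbb Z/n)^{3n-7}$.
2. $(\mathfrak g_2/n)^{G_K}$ is a free $\mathbb Z/n$-module of rank
$$\frac{15n^2-87n+128}{2}.$$
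The invariants of $\wedge^2(\mathfrak g_1/n)$ are free of rank one more.
3. Let $n=p$. The elements of $\wedge^2(\mathfrak g_1/p)$ that are fixed by $\operatorname{Aut}C_p$ and on which $G_{\mathbb Q}$ acts by $\chi$ form a space of dimension $1+\lfloor(p-1)/6\rfloor$.

For $n=5$ the ranks are $8$, $34$, $35$ and $1$, matching the machine computations of [DPW, §7]. Part 3 answers the question after [DPW, Proposition 7.5] negatively for every $p\ge7$.

**What is new.** The main contributions are Theorems B and C. For prime $n$ their degree-one cases are close to [A1, G, T], and I do not claim novelty for those cases. Theorem A(1) is a short consequence of Pham's intersection formula. Theorem A(2) is an integral, finite-level form of the expansion in [A2, C, IKY], proved here in our normalization. The Galois action is not treated when $n$ is even or has two distinct prime factors.

## 2. Quoted results

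Put $H=H_1(C_n,\mathbb Z_p)$, with intersection form $\langle\ ,\ \rangle$. Call a character of $G$ *admissible* if it is nontrivial on each of $x,y,z$.

**(F1)** [L] Equivariantly, $\mathfrak g\otimes\mathbb Z_p=\operatorname{Lie}(H)/(\rho)$, where $\rho=\sum a_i\wedge b_i$ for a symplectic basis.

**(F2)** (See [A1] and [DPW, §4].) The $\mathbb Z[G]$-module $H_1(U,Y;\mathbb Z)$ is free on $\beta$, and $v$ generates $H_1(C_n,\mathbb Z)$. The characters in $H_1(C_n,\mathbb C)$ are the admissible ones, each occurring once. For $n\ge4$, $\operatorname{Aut}C_n=G\rtimes S_3$, with $S_3$ permuting $x,y,z$.

**(F3)** [P] The sesquilinear form $(a,b)=\sum_{g\in G}\langle a,gb\rangle g$ satisfies $(v,v)=\pm\theta$.

**(F4)** [R] For odd $n$, the differences of the $3n$ cusps generate a subgroup $(\mathbb Z/n)^{3n-7}$ of $J(K)$.

**(F5)** [Kl] For $p\ge5$, every noncentral normal subgroup of $\mathrm{Sp}_{2g}(\mathbb Z/p^r)$ contains all elements congruent to $1$ modulo $p^{r-1}$.

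**(F6)** [W, Chapters 8, 10, 15] The real cyclotomic units of $\mathbb Q(\zeta_{p^k})$ have index $h^+$ in the real units. This class number is prime to $p$ if and only if Vandiver's conjecture holds for $p$. Let $\omega$ be the Teichmüller character, and let $j$ be odd with $j\not\equiv1\pmod{p-1}$. Then
$$\eta_j=\prod_{a=1}^{p-1}\epsilon_{p,a}^{a^{j-1}}$$
is a $p$th power in $\mathbb Q(\zeta_p)$ if and only if the $\omega^{p-j}$-part of the $p$-class group is nonzero.

**(F7)** That part vanishes for $j=3$ [Ku]. It also vanishes for $j=5$, as a consequence of $K_8(\mathbb Z)=0$ [DEKM]. Only Theorem C(2) needs the case $j=5$.

## 3. Proof of Theorem A

### The relation

By (F2) and (F3), $(a,v)\theta^{-1}v=\pm a$ for every $a\in H_1(C_n,\mathbb Q)$, with a fixed sign. So the intersection form identifies $\sum_g g\theta^{-1}v\otimes gv$ with plus or minus the identity. The same holds for $\rho$, where $a\wedge b=a\otimes b-b\otimes a$. This proves part 1 for $G'=1$.

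The relation is the image of the fundamental class under the dual of the cup product. So the quotient map sends the relation of $C_n$ to $|G'|$ times that of $C_n/G'$. Part 1 follows.

### The action

Let $\phi f=f(x^p,y^p)$ and $\bar f=f(x^{-1},y^{-1})$. We use Coleman's operator $\mathcal L=(1-\phi/p)\log$. It multiplies the part of $\log f$ of degree $j$ in the $\xi_i$ by $1-p^{j-1}$. In particular,
$$\mathcal L\mathcal E=\sum_i\sinh\xi_i=-\theta/2.\tag{1}$$

**Lemma 1.** $\mathcal E\in S$.

*Proof.* This is Dwork's argument. By (1), $\mathcal E^p/\phi\mathcal E=\exp(-p\theta/2)\in1+pS$. The series $\mathcal E-1$ has no terms of degree at most one in $x-1,y-1$.

Let $d\ge2$, and suppose that the truncation $f$ of $\mathcal E$ below degree $d$ is integral. Then $f^p/\phi f\in1+pS$. In degree $d$, the two quotients differ by $p-p^d$ times the degree-$d$ part of $\mathcal E$. So that part is integral too. ∎

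The maps $(s,t)\mapsto(s^p,t^p)$ preserve $\beta$. Hence the equations $\sigma\beta=B_\sigma\beta$ at all levels define an element $B_\sigma\in S^\times$. Since $\sigma g\sigma^{-1}=g^{\chi(\sigma)}$ for $g\in G$, the map $\sigma\mapsto B_\sigma$ is a cocycle for the action $\xi_i\mapsto\chi(\sigma)\xi_i$. Taking boundaries gives $B_\sigma(x,1)=B_\sigma(1,y)=1$.

Put $m_j(\sigma)=\int a^j\,dh_\sigma$. We first show that the odd-degree part of $\log B_\sigma$ is
$$\frac12\sum_{j\ge3\text{ odd}}\frac{m_j(\sigma)P_j}{(1-p^{j-1})\,j!}.\tag{2}$$

**Step 1: $\sigma\in G_\infty:=\ker\chi$.** The Gauss sum computation in this step goes back to Kummer and Iwasawa; compare [C, IKY].

For a power $N$ of $p$, let $S_N=S/(N,x^N-1,y^N-1)$. By Chebotarev's theorem, choose an arithmetic Frobenius element, at a prime above some $l\equiv1\pmod{N^2}$, that has the same $B$ in $S_N$ and the same $\kappa_{N,a}$ modulo $N$ as $\sigma$.

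For $b\in\mathbb F_l^\times$, define $\operatorname{ind}b$ modulo $N$ by $b^{(l-1)/N}\equiv\zeta_N^{\operatorname{ind}b}$. Each fibre of $\operatorname{ind}$ has size divisible by $N$, and $\operatorname{ind}(-1)=\operatorname{ind}\zeta_N=0$.

Frobenius moves a point of $C_N$ with $s^N=b\ne0,1$ by $x^{\operatorname{ind}b}y^{\operatorname{ind}(1-b)}$. By the Lefschetz formula, it therefore acts on each admissible eigenspace as the Jacobi sum
$$\mathcal J_N=-\sum_{b\ne0,1}x^{\operatorname{ind}b}y^{\operatorname{ind}(1-b)}.$$
Thus $\theta(B_\sigma-\mathcal J_N)=0$ in $S_N$. Since $S=\varprojlim S_N$ is a compact domain, any lifts of the $\mathcal J_N$ converge to $B_\sigma$.

Work in $S_N\otimes\mathbb Z[\zeta_l]$, and put
$$\Gamma(x)=-\sum_{b\ne0}\zeta_l^bx^{\operatorname{ind}b},\qquad \Gamma^*(x)=-\sum_{b\ne0}\zeta_l^{-b}x^{-\operatorname{ind}b}.$$
Since $\sum_b x^{\operatorname{ind}b}=0$, expanding the products gives $\Gamma(x)\Gamma(y)=\mathcal J_N\Gamma(xy)$ and $\Gamma\Gamma^*=1$. With $D=x\,\partial/\partial x$,
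$$\begin{aligned}
D\Gamma/\Gamma&=\sum_{e\ne0}x^{-\operatorname{ind}e}\sum_{b\ne0}\operatorname{ind}(b)\,\zeta_l^{b(1-e)}\\
&=\text{const}+\sum_{e\ne0,1}\operatorname{ind}(1-e)\,x^{-\operatorname{ind}e}\\
&=\text{const}+\sum_{a\not\equiv0\ (N)}\operatorname{ind}(1-\zeta_N^{-a})\,x^a .
\end{aligned}$$
The last equality holds because the product of $1-e$ over the fibre $\operatorname{ind}e=-a$ is $1-\zeta_N^{-a}$.

Applying $1-\phi$ cancels the nonconstant terms with $p\mid a$, by the distribution relation. The remaining coefficients are $\frac12\kappa_{N,a}(\sigma)$. Since $D\mathcal Lf=(1-\phi)(Df/f)$, passing to the limit gives
$$D\mathcal LB_\sigma=\tfrac12\int(x^a-(xy)^a)\,d\kappa_\sigma
=D\Big(\tfrac12\int(x^a+y^a+z^a)\,dh_\sigma\Big).$$
Both $\mathcal LB_\sigma$ and the expression in parentheses vanish at $x=1$, so they are equal. As $\log B_\sigma$ has no linear term, it equals (2).

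**Step 2: the odd part for arbitrary $\sigma$.** The definition of $\kappa$ gives
$$\kappa_{N,a}(\sigma\tau)=\kappa_{N,a}(\sigma)+\chi(\sigma)\kappa_{N,a/\chi(\sigma)}(\tau).\tag{3}$$
So for odd $j$, the difference $d(\sigma)$ between the degree-$j$ parts of $\log B_\sigma$ and (2) is a cocycle for $\chi^j$. It vanishes on $G_\infty$, so it factors through the abelian group $\mathbb Z_p^\times$. It also vanishes at complex conjugation $\mathsf c$, which fixes $\beta$ and all real roots. Hence
$$d(\sigma)=d(\sigma\mathsf c)=d(\mathsf c\sigma)=-d(\sigma),$$
and $d=0$.

**Step 3: the even part.** We have $(\sigma v,\sigma v)=c\,\sigma((v,v))$ and $\sigma(\theta)=[x]_c[y]_c[z]_c\theta$. Also $\sigma v$ equals $[x]_c[y]_cB_\sigma v$ times a monomial. Using (F3) at every level and cancelling $\theta$ in $S$, we obtain
$$B_\sigma\bar B_\sigma=\frac{c\,[z]_c}{[x]_c[y]_c}.$$
This gives the first factor in part 2.

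Finally, the products in part 2 are compatible as $n$ varies, so they converge to some $B_\sigma^-\in S$. The coefficients of their logarithms are Riemann sums for (2). Thus $\log B_\sigma^-$ equals (2), which completes the proof. ∎

## 4. Proof of Theorem B

From now on $p\ge5$ and $n=p^k$. Let $\Lambda=\mathbb Z_p[G]$, and let $R=S/I$ be its image in $\operatorname{End}H$. Then $H=Rv\cong R$.

If $c\equiv1\pmod n$, then $[t]_c=1$ at every nontrivial $n$th root of unity. Hence
$$\sigma\in G_K\ \text{ acts on }H\text{ as multiplication by }\ \chi(\sigma)^{1/2}B_\sigma^-.\tag{4}$$

Let $M$ be the module of odd functions $h:(\mathbb Z/n)^\times\to\mathbb Z_p$, and put
$$\Pi(h)=\prod_a\mathcal E(x^a,y^a)^{h(a)/2}\in\Lambda.$$
Let $h^{(i)}$ be the push-forward of $h$ to $(\mathbb Z/p^i)^\times$, so that $h^{(0)}=0$. Put $M_i=\{h:h^{(i-1)}=0\}$.

Push-forward is surjective on odd functions. So we can write $M_i=D_i\oplus M_{i+1}$ for $1\le i\le k$. Here $D_1$ is free of rank $(p-1)/2$, and $D_i$ is free of rank $p^{i-2}(p-1)^2/2$ for $i\ge2$.

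**Lemma 2.** The following are equivalent:

- (a) $\Pi(h)=1$ in $R/p^r$;
- (b) $h^{(i)}\equiv0\pmod{p^{r+k-i}}$ for $1\le i\le k$;
- (c) $h\in\bigoplus_ip^{r+k-i}D_i$.

*Proof.* The map $h\mapsto h^{(i)}$ is identified with projection onto $D_1\oplus\dots\oplus D_i$. So (b) and (c) are equivalent.

If $h\in M_i$, then $\phi^{k-i+1}\Pi(h)=1$. Since $f^p\equiv\phi f\pmod p$, we get $\Pi(h)^{p^{k-i+1}}\equiv1\pmod p$. Hence $\Pi(h)^{p^{r+k-i}}\equiv1\pmod{p^r}$. So (c) implies (a).

Assume (a), and let $\lambda\in\Lambda\otimes\mathbb Q$ be the $p$-adic logarithm of $\Pi(h)$. On $\Lambda$, the map $\phi^k$ is the augmentation. So (1) gives
$$\lambda=\frac12\sum_{j=0}^{k-1}p^{-j}\sum_{a\in(\mathbb Z/p^{k-j})^\times}h^{(k-j)}(a)\,\big(x^{ap^j}+y^{ap^j}+z^{ap^j}\big).\tag{5}$$
By (a), $\lambda=p^r\lambda_1+\lambda_2$, where $\lambda_1\in\Lambda$ and $\lambda_2$ vanishes at all admissible characters.

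Let $e$ be the projector onto elements that are $S_3$-symmetric and satisfy $\bar f=-f$. It preserves $\Lambda$, because $p\nmid12$, and it fixes $\lambda$.

The element $e\lambda_2$ still vanishes at admissible characters. Any other character sends $(x,y,z)$ to a permutation of $(1,\zeta,\zeta^{-1})$. There inversion agrees with a transposition, so every symmetric odd element vanishes. Therefore $e\lambda_2=0$, and $\lambda\in p^r\Lambda$. The group elements in (5) are distinct, so (b) follows. ∎

**Lemma 3.** A symplectic similitude of $H/p^r$ that acts trivially on $\mathfrak g_m/p^r$ is a scalar.

*Proof.* The genus is at least $6$. Consider the symplectic map
$$a_2\mapsto a_2+p^{r-1}a_3,\qquad b_3\mapsto b_3-p^{r-1}b_2,$$
fixing the other basis vectors. It changes $\operatorname{ad}(a_1)^{m-1}a_2$ by $p^{r-1}\operatorname{ad}(a_1)^{m-1}a_3$. This is nonzero, because killing the $b_i$ maps $\mathfrak g/p^r$ onto the free Lie algebra on the $a_i$.

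By (F5), the kernel of the action of $\mathrm{Sp}$ therefore lies in $\{\pm1\}$. If a similitude $\gamma$ acts trivially, then $s\mapsto[\gamma,s]$ is a homomorphism $\mathrm{Sp}\to\{\pm1\}$. It kills the transvections, which have odd order. Transvections generate the full matrix algebra, so $\gamma$ is scalar. ∎

**The kernel.** Suppose $\sigma$ acts trivially on $\mathfrak g_m/p^r$. By Lemma 3 it is scalar on $H/p^r$, so it commutes with $x$ there. By Minkowski's lemma, $x$ has order $n$ on $H/p$. Hence $\sigma\in G_K$.

By (4), $B_\sigma^-$ is then a scalar in $R/p^r$, congruent to $1$ modulo $p$. Since $B_\sigma^-\overline{B_\sigma^-}=1$, this scalar is $1$.

Whenever $\sigma\in G_K$ and $B_\sigma^-=1$ in $R/p^r$, the action on $\mathfrak g_m/p^r$ is by $\chi(\sigma)^{m/2}$. Lemma 2 now gives both directions of the criterion.

**The image.** Take $r=k$. By (3), the map $G_K\to M$ given by $h_\sigma$ is a homomorphism. So the image of $G_K$ embeds in $\bigoplus D_i/p^{2k-i}$, which is the displayed group.

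Modulo $p$, the character $\sigma\mapsto a\,h_\sigma(a+p^i\mathbb Z_p)$ is the Kummer character of $\epsilon_{p^i,a}$. The product $\prod_a\epsilon_{p,a}=p^2$ is not a $p$th power in the abelian field $K$. So some $h_\sigma^{(1)}$ is nonzero modulo $p$, and the exponent is $p^{2k-1}$.

By Nakayama's lemma and Kummer theory, the image is everything exactly when the $\epsilon_{n,a}$, for $a\in(\mathbb Z/n)^\times/\pm1$, are independent in $K^\times/K^{\times p}$. We may replace $K$ by its real subfield $K^+$. The number of these elements equals the rank of the $p$-units of $K^+$. By (F6), they generate a subgroup whose index is $h^+$ times a power of $2$. Independence is therefore equivalent to Vandiver's conjecture for $p$. ∎

## 5. Proof of Theorem C(1) and C(3)

Put
$$X_i=\sinh\xi_i-\tfrac13\sum_j\sinh\xi_j\in S,\qquad u=\sum_iX_i^2,\qquad w=X_1X_2X_3 .$$
Then $\sum X_i=0$, $\bar X_i=-X_i$ and $S=\mathbb Z_p[[X_1,X_2]]$. Degrees now refer to the $X_i$. The ring $S$ is free over $A=S^{S_3}=\mathbb Z_p[[u,w]]$, with a homogeneous basis of six elements.

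**Lemma 4.** We have $B_\sigma^-\in1+wA$. The coefficients of $w$ and $uw$ in $B_\sigma^-$ give a surjection $G_\infty\to\mathbb F_p^2$.

*Proof.* The series $B_\sigma^-$ lies in $A$, and $B_\sigma^-(u,w)B_\sigma^-(u,-w)=1$. Setting $w=0$ proves the first claim.

Modulo terms of degree at least $6$, we have $P_3\equiv3w-\frac34uw$ and $P_5\equiv\frac52uw$. So (2) gives
$$B_\sigma^-\equiv1+\frac{m_3(\sigma)}{4(1-p^2)}\Big(w-\frac{uw}4\Big)+\frac{m_5(\sigma)}{96(1-p^4)}\,uw .$$
Modulo $p$, $m_j$ is the Kummer character of $\eta_j$. Neither $\eta_3$ nor $\eta_5$ is a $p$th power in $\mathbb Q(\zeta_p)$. This follows from (F6) and (F7), except when $p=j=5$, where $\eta_5$ is $25$ up to fifth powers.

The classes of $\eta_3,\eta_5,\zeta_p$ lie in the distinct eigenspaces $\omega^{-2},\omega^{-4},\omega$. So $\eta_3$ and $\eta_5$ remain independent over $\mathbb Q(\mu_{p^\infty})$. ∎

**Lemma 5.** The associated graded ring of $R/p$ is $R_0=\mathbb F_p[X_1,X_2]/I_0$, where
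$$I_0=(f,X_1^{n-1}),\qquad f=\frac{X_1^{n-1}-X_2^{n-1}}{X_1+X_2}.$$
Moreover, $\dim R_0/wR_0=3n-7$.

*Proof.* The Laurent polynomials
$$\sum_{i=0}^{n-1}x^i\qquad\text{and}\qquad\sum_{i=0}^{n-1}\frac{x^i-y^{-i}}{x-y^{-1}}$$
vanish at admissible characters, so they lie in $I$. Modulo $p$, their leading forms are $X_1^{n-1}$ and $f$. These are coprime, so they generate an ideal of colength $(n-1)(n-2)=\dim R/p$. It is therefore the whole ideal of leading forms.

The ring $\mathbb F_p[X_1,X_2]/(w)$ has Hilbert function $1,2,3,3,\dots$, and $f$ is nonzero in it. By symmetry, $I_0$ contains all three $X_i^{n-1}$. Their restrictions to the three lines $w=0$ are $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$, so they span degree $n-1$ modulo $w$. The dimension is thus $(3n-6)-1$. ∎

**Proof of C(1).** By the Weil pairing, $J(K)[p^\infty]$ is dual to the coinvariants $H(-1)_{G_K}$. By (4), these are the quotient of $R$ by all $\chi(\sigma)^{-1/2}B_\sigma^--1$.

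By Lemma 4, the elements with $\sigma\in G_\infty$ generate $(w)$. Modulo $w$, the others generate $(n)$. So the quotient is $R/(w,n)$.

By Lemma 5, this $\mathbb Z/n$-module needs at most $3n-7$ generators. By (F4), its order is at least $n^{3n-7}$. This proves C(1), and also
$$R/(w,n)\cong(\mathbb Z/n)^{3n-7}.\tag{6}$$
∎

**Proof of C(3).** The intersection form identifies $\wedge^2(H/p)(-1)$ with the self-adjoint endomorphisms of $H/p$. The endomorphisms commuting with $G$ form $R/p$. On this ring, $\sigma$ acts by $g\mapsto g^{\chi(\sigma)}$, and the adjoint is the action of $-1$. The space in question is therefore $(R/p)^{S_3\times\mathbb F_p^\times}$.

The group has order prime to $p$, so we may count invariants in $R_0$. Its top degree is $2p-5$, so only degrees $0$ and $p-1$ contribute.

Degree $0$ contributes $1$. There are $1+\lfloor(p-1)/6\rfloor$ monomials $u^iw^j$ of degree $p-1$. In that degree $I_0$ has basis $X_1^{p-1},X_2^{p-1},X_3^{p-1}$, so it contains exactly one symmetric line. The total is $1+\lfloor(p-1)/6\rfloor$. ∎

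## 6. Proof of Theorem C(2)

In this section we reduce $S,A,R,H$ modulo $n$ without changing notation, and write $\Bbbk=\mathbb Z/n$. For a free $\Bbbk$-module with an involution, the *signature* is the rank of the plus part minus the rank of the minus part.

The intersection form sends $\rho$ to $(n-1)(n-2)/2$, a unit. So $\wedge^2H\cong\Bbbk\rho\oplus\mathfrak g_2/n$ equivariantly. Also $\wedge^2H$ is self-dual over $G_K$. It therefore suffices to prove that $(\wedge^2H)_{G_K}$ is free of rank $(15n^2-87n+130)/2$.

**Step 1: the coinvariants.** Identify $H\otimes H$ with $R\otimes R$ by $av\otimes bv\mapsto a\otimes\bar b$. The swap of factors becomes $\iota(a\otimes b)=\bar b\otimes\bar a$. An element $\sigma\in G_K$ acts by $B_\sigma^-\otimes(B_\sigma^-)^{-1}$.

Let subscripts on $u$ and $w$ denote the two factors. The elements $B_\sigma^-\otimes1-1\otimes B_\sigma^-$ lie in the ideal
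$$\mathfrak a=(w_1-w_2,\ u_1w_1-u_2w_2)=(w_1-w_2,\ w_1(u_1-u_2))$$
of $\Bbbk[[u_1,w_1,u_2,w_2]]$. Every monomial of $wA$ other than $w$ and $uw$ contributes an element of $\mathfrak m\mathfrak a$, where $\mathfrak m$ is the maximal ideal. By Lemma 4 and Nakayama's lemma, these elements generate $\mathfrak a$. So we need the minus part of
$$Q=(R\otimes R)/\mathfrak a .$$

**Step 2: an exact sequence.** By (6), both $wR$ and $R[w]=\ker(w:R\to R)$ are free direct summands of $R$ over $\Bbbk$. The ring $R'=R/R[w]=S/I'$ is free of rank
$$(n-1)(n-2)-(3n-7)=(n-3)^2.$$
Put $W=R'\otimes_AR'$. We claim that the following sequence is exact:
$$0\to W\xrightarrow{\,w_1\,}Q\to R/w\otimes R/w\to0.\tag{7}$$

Suppose $w_1t=(w_1-w_2)t'$ in $R\otimes R$. Then $w_1(t-t')+w_2t'=0$. The complex $R\xrightarrow{w}R$ is split with free homology. So the Künneth formula gives
$$t-t'=a+w_2e,\qquad t'=b-w_1e,$$
with $a\in R[w]\otimes R$, $b\in R\otimes R[w]$ and $e\in R\otimes R$. Hence $t\equiv a+b$ modulo $w_1-w_2$.

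Thus multiplication by $w_1$ embeds $(R'\otimes R')/(w_1-w_2)$ in $(R\otimes R)/(w_1-w_2)$. Dividing the source by $u_1-u_2$ and the target by $w_1(u_1-u_2)$ gives (7).

In $Q$, multiplication by $w_1$ anticommutes with $\iota$. So it remains to show that $W$ is free and to compute
$$\operatorname{rank}Q^-=\binom{3n-7}{2}+\operatorname{rank}W^+.\tag{8}$$

**Step 3: equations for $R'$.** The leading forms of $I'$ modulo $p$ lie in $(I_0:w)$. Both ideals have colength $(n-3)^2$, by Step 2 and Lemma 5, so they coincide.

The quotient by $(I_0:w)$ is a shift of the submodule $wR_0$ of the complete intersection $R_0$. It is therefore Gorenstein, with socle degree $2n-8$. By Serre's theorem, a Gorenstein ideal of height two is a complete intersection. The two generator degrees have sum $2n-6$ and product $(n-3)^2$, so both equal $n-3$.

Multiplication by $w$ embeds the span of these generators in the degree-$n$ part of $I_0$. By Lemma 5, that part is the sum of one character of $S_3$ and two standard representations. So the generators span a standard representation.

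Since $12$ is invertible, we can lift this representation equivariantly for $S_3$ and the bar involution. We obtain $q_1,q_2,q_3\in I'$, permuted by $S_3$, with $\sum q_i=0$ and $\bar q_i=q_i$. They generate $I'$ modulo $p$, and hence generate $I'$ because $R'$ is flat.

The stabilizer of $X_1$ in $S_3$ has invariants $A\oplus AX_1\oplus AX_1^2$. Therefore
$$q_i=\alpha X_i+\gamma(X_i^2-u/3),\qquad \alpha,\gamma\in A,\quad\bar\alpha=-\alpha,\quad\bar\gamma=\gamma .$$
Modulo $p$, $\alpha$ and $\gamma$ have no terms below degrees $n-4$ and $n-5$ respectively. Their components in those degrees are coprime, since the leading forms of the $q_i$ have no common zero other than the origin.

**Step 4: the quotient $W/(\alpha,\gamma)W$.** For $n>5$, Step 3 shows that $\alpha,\gamma$ is a regular sequence modulo $p$. It is therefore regular in $A$, with $\Bbbk$-free quotient. The associated graded ring of $A/(p,\alpha,\gamma)$ has Hilbert series
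$$\frac{(1-t^{n-4})(1-t^{n-5})}{(1-t^2)(1-t^3)}.$$
Evaluating at $t=\pm1$ gives rank $(n-4)(n-5)/6$ and bar-signature $(n-5)/2$. For $n=5$, $\gamma$ is a unit and the same formulas hold.

Let $\mathcal P=S\otimes_AS$. It has an $A$-basis $e_i\otimes e_j$ for $1\le i,j\le6$, with the $e_i$ homogeneous. The involution $\iota$ fixes the six diagonal elements and swaps the others in pairs, up to sign. So $W/(\alpha,\gamma)W=\mathcal P/(\alpha,\gamma)$ is free, with
$$\text{rank }6(n-4)(n-5),\qquad\text{signature }3(n-5).\tag{9}$$

**Step 5: the submodule $(\alpha,\gamma)W$.** Let $O=\Bbbk[[\tau]]$, with $\bar\tau=-\tau$. Map $S\to O^3$ by
$$X_1\mapsto\tau(-2,1,1),\qquad X_2\mapsto\tau(1,-2,1).$$
Then $u\mapsto6\tau^2$ and $w\mapsto-2\tau^3$. So $O$ is an $A$-algebra, and $O=A+A\tau$.

Let $V\subset O^3$ be the ring of triples whose entries are congruent modulo $\tau$. It is $O$-free on $1,X_1,X_2$. In $V$ we have
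$$\tau X_i+X_i^2-u/3=(X_i-\tau)(X_i+2\tau)=0 .$$
Hence the image of $S$ is $(\Bbbk+\tau^2O)\oplus OX_1\oplus OX_2$.

The surjection $S^2\to V$, $(a,b)\mapsto a\tau+b$, kills the vectors $r_i=(X_i,X_i^2-u/3)$. They generate its kernel. Indeed, $\det(r_1,r_2)$ is nonzero modulo $p$, so the quotient by the $r_i$ has Hilbert series
$$\frac{1+t-2t^2}{(1-t)^2}=\frac{1+2t}{1-t},$$
which is also that of $V$.

Now present $(\alpha,\gamma)W$ as a quotient of $\mathcal P^2$ by $(a,b)\mapsto a\alpha+b\gamma$. The relations are the $r_i\otimes1$, the $1\otimes r_i$, and the Koszul relation $(-\gamma,\alpha)$. We impose them in turn.

- The first family leaves $V\otimes_AS=V\otimes_O(O\otimes_AS)$.
- The second family leaves $V\otimes_OV$. This is because the $S$-span of the $r_i$ in $O\otimes_AS$ is the kernel of the $O$-linear map to $V$, and the image of $S$ spans $V$ over $O$.
- The Koszul relation maps to $\delta=\alpha-\gamma\tau\in O$.

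Writing $\mathcal P'$ for the image of $\mathcal P$ in $V\otimes_OV$, we obtain an $\iota$-equivariant isomorphism
$$(\alpha,\gamma)W\cong(V\otimes_OV)/\delta\mathcal P'.$$
The description of the image of $S$ shows that $V\otimes_OV=\mathcal P'\oplus\Bbbk\tau$.

On the line $(X_1,X_2,X_3)=(\tau,\tau,-2\tau)$, we have $q_i=X_i\delta$. The leading forms of the $q_i$ do not all vanish on this line. So $\delta$ has order exactly $n-4$ modulo $p$. It is thus a non-zero-divisor, and $O/\delta$ is free on $1,\tau,\dots,\tau^{n-5}$, with signature $1$.

Consequently $(V\otimes_OV)/\delta$ is free of rank $9(n-4)$ and signature $3$. The remaining piece $\delta(V\otimes_OV)/\delta\mathcal P'$ is free on $\delta\tau$, which is fixed by $\iota$. So $(\alpha,\gamma)W$ is free, with
$$\text{rank }9n-35,\qquad\text{signature }4.\tag{10}$$

**Step 6: the count.** By (9) and (10), $W$ is free of rank $6n^2-45n+85$ and signature $3n-11$. So $W^+$ has rank $3n^2-21n+37$. By (7) and (8), $Q^-$ is free of rank
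$$\binom{3n-7}{2}+3n^2-21n+37=\frac{15n^2-87n+130}{2}.$$
∎
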